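# Optimal Euclidean locality-sensitive orderings from one sort key

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Har-Peled constructed $O(\varepsilon^{1-d}\gamma^{-d}\log(1/\varepsilon))$ orderings of $[0,1)^d$ with the following property. For any two points $p,q$, some ordering places between them only points that are within $\varepsilon|pq|$ of the segment $pq$ and within $\gamma|pq|$ of one of its ends. We give a self-contained one-page proof of their theorem, in which every ordering is a lexicographic sort by an explicit key. The proof also improves the factor $\gamma^{-d}$ to $\gamma^{-1}$. A separate argument shows that the improved bound, including its logarithm, is optimal for every $d\ge2$.

## 1. Introduction

Throughout, $d$ is fixed, implied constants depend only on $d$, and $0<\varepsilon\le\gamma\le1/2$. We write $|pq|$ for Euclidean distance and $\overline{pq}$ for the segment joining $p$ and $q$. For a total order $\prec$, let $[p,q]=\{u:p\preceq u\preceq q\}$.

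An ordering **serves** the pair $(p,q)$ if $p\prec q$ and every $u\in[p,q]$ satisfies

$$
\operatorname{dist}(u,\overline{pq})\le\varepsilon|pq|
\qquad\text{and}\qquad
\min(|up|,|uq|)\le\gamma|pq|. \tag{1}
$$

The second inequality is the *gap property*.

### Previous results

Chan, Har-Peled and Jones [3] introduced locality-sensitive orderings. They showed that $O(\varepsilon^{-d}\log(1/\varepsilon))$ orderings serve all pairs in $[0,1)^d$ when $\gamma=\varepsilon$.

Gao and Har-Peled [4, Theorem 3.7] introduced condition (1) and proved Theorem 1 below with $O(\varepsilon^{1-d}\gamma^{-d}\log(1/\varepsilon))$ orderings. For constant $\gamma$, this saves a factor $1/\varepsilon$ in dynamic spanners and bichromatic closest pairs. They also proved the lower bounds $\Omega(\varepsilon^{1-d})$ in general and $\Omega(\varepsilon^{-d})$ for $\gamma=\varepsilon$, which leave a logarithmic gap. We know of no simpler proof of their theorem in the literature, and of no better lower bound.

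Chang et al. [2] obtained the analogous bound $O(\varepsilon^{1-d}\log(1/\varepsilon))$ for Euclidean tree covers, by cutting axis-parallel quadtree cells into shifted strips.

### What is new

Our main contribution is a short proof of the following theorem.

**Theorem 1.** For every $d\ge1$ there is an explicit family of $O(\varepsilon^{1-d}\gamma^{-1}\log(1/\varepsilon))$ orderings of $[0,1)^d$ with the following property. For any distinct $p,q\in[0,1)^d$, some ordering in the family serves $(p,q)$ and also satisfies $|uv|\le(1+\varepsilon)|pq|$ for all $u,v\in[p,q]$.

This is the full theorem of [4], with $\gamma^{-1}$ in place of $\gamma^{-d}$. Section 2 contains the entire proof and uses no outside result.

The proof in [4] keeps an axis-parallel grid and threads lines of many directions through it. The cells do not line up with these lines, so that proof packs the sphere, projects the cell centres, packs the projections, and colours each packing to keep different lines apart. It then obtains the gap by combining the resulting orderings with Walecki's Hamiltonian path decomposition on a second, coarser grid.

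Two observations replace all of these steps.

1. **Shear the whole hierarchy of grids.** The chosen direction then becomes vertical. The columns of each grid already partition space, so we can simply sort by column and then by height.
2. **The gap is a one-dimensional matter.** Cut each column into blocks, and sort the blocks first by their index modulo $h$. This makes blocks $b$ and $b+h$ adjacent for every $b$ at once.

We keep three earlier ideas: sorting along a direction [4], grouping the levels of a quadtree into residue classes [3], and Chan's diagonal shifts [1]. The little we need about shifts is proved in place.

Section 3 is independent of Section 2. It shows that the simple construction loses only a constant factor.

**Theorem 2.** For every $d\ge2$, a family of orderings that serves all pairs of distinct points of $[0,1)^d$ has size $\Omega(\varepsilon^{1-d}\gamma^{-1}\log(1/\varepsilon))$.

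The same bound holds if only one of $(p,q)$ and $(q,p)$ must be served, since adding all reversed orderings at most doubles the family. In particular, the logarithmic factors in [3] and [4] are both necessary.

## 2. Proof of Theorem 1

### The orderings

Put

$$
D=2d+1,\qquad \lambda=\lceil\log_2(8dD/\varepsilon)\rceil,\qquad B=2^\lambda,\qquad w=\lceil\gamma/\varepsilon\rceil\le 2\gamma/\varepsilon .
$$

An ordering is specified by four choices.

- A **direction**. Swap one of the $d$ coordinates into the last position and possibly negate it. We keep writing $x_1,\dots,x_d$ for the resulting coordinates. Then pick slopes $a_1,\dots,a_{d-1}\in[-1,1]$ that are multiples of $1/B$.
- A **first level** $i\in\{0,\dots,\lambda-1\}$.
- A **shift** $s\in\{0,\dots,D-1\}$.
- A **stride** $h\in\{1,\dots,\lceil B/w\rceil\}$.

The number of choices is

$$
2d\,(2B+1)^{d-1}\cdot\lambda\cdot D\cdot\lceil B/w\rceil=O(\varepsilon^{1-d}\gamma^{-1}\log(1/\varepsilon)).
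$$

Define sheared coordinates $y=y(x)$ by

$$
y_j=\frac{x_j-a_jx_d+s}{D}\quad(j<d),\qquad y_d=\frac{x_d+s}{D}.
$$

Solving for $x$ shows that each coordinate of $x-x'$ is at most $2D\|y(x)-y(x')\|_\infty$ in absolute value. Hence

$$
|xx'|\le 2dD\,\|y(x)-y(x')\|_\infty. \tag{2}
$$

The **level-$n$ key** of $x$ is

$$
K_n(x)=\Big(\underbrace{\lfloor2^ny_1\rfloor,\dots,\lfloor2^ny_{d-1}\rfloor}_{\text{column}},\ \
\underbrace{\lfloor2^ny_d/w\rfloor}_{\text{block}}\bmod h,\ \
\underbrace{\lfloor2^ny_d\rfloor}_{\text{height}}\Big).
$$

It determines, and is determined by, the *level-$n$ cell* $\lfloor2^ny\rfloor\in\mathbb Z^d$ of $x$. Order the points lexicographically by the concatenated sequence

$$
K_i(x),\ K_{i+\lambda}(x),\ K_{i+2\lambda}(x),\ \dots
$$

Distinct points lie in different cells at all large levels, so this is a total order.

### Choosing an ordering for $p\ne q$

Let $L=\|q-p\|_\infty$, so that $0<L<1$ and $L\le|pq|$.

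*Direction.* Choose the last coordinate and its sign so that $q_d-p_d=L$. Choose each $a_j$ within $1/B$ of $(q_j-p_j)/L$.

*First level.* Take the integer $k\ge0$ with $1/2\le2^kL<1$. Put $i=k\bmod\lambda$ and $n=k+\lambda$, so that $k$ and $n$ are consecutive levels of the sequence. Whatever the shift, we have

$$
|2^ny_j(q)-2^ny_j(p)|\le\frac{2^nL}{BD}<\frac1D\quad(j<d),
\qquad
|2^ky_d(q)-2^ky_d(p)|=\frac{2^kL}{D}<\frac1D. \tag{3}
$$

*Shift.* Display (3) concerns $d$ pairs of numbers. The two numbers of a pair can have different floors only if the larger has fractional part below $1/D$. This happens for exactly one $s$: since $D$ is odd, each of $2^ns/D$ and $2^ks/D$ runs through all multiples of $1/D$ modulo $1$. As $d<D$, some $s$ gives equal floors in all $d$ pairs. With this shift, $p$ and $q$ share their column at level $n$. They also share their cell at level $k$, and hence at all earlier levels.

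*Stride.* Write $t(x)=2^ny(x)$. From now on, columns, blocks, heights and cells refer to level $n$. We have

$$
t_d(q)-t_d(p)=B\,2^kL/D\in[B/(2D),B]\subseteq[w,B].
$$

So the block of $q$ exceeds the block of $p$ by an integer between $1$ and $\lceil B/w\rceil$. Let $h$ be that integer.

### This ordering works

The sequences of $p$ and $q$ agree on every entry before the last entry of $K_n$. At that entry, $p$ has the smaller height. Thus $p\prec q$, and every $u\in[p,q]$ has

- the same column as $p$ and $q$;
- the same block modulo $h$ as $p$ and $q$;
- a height between theirs.

By (2), together with $2^{-n}\le2L/B$ and $B\ge8dD/\varepsilon$, any two points satisfy

$$
|xx'|\le\tfrac{\varepsilon}{2}\,|pq|\cdot\|t(x)-t(x')\|_\infty. \tag{4}
$$

Since $t$ is affine, the segment $\overline{pq}$ stays in the common column and passes through every intermediate height. It therefore meets the cell of $u$, and (4) gives

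$$
\operatorname{dist}(u,\overline{pq})\le\tfrac{\varepsilon}{2}|pq|.
$$

By the triangle inequality, $|uv|\le(1+\varepsilon)|pq|$ for all $u,v\in[p,q]$.

Finally, the block of $u$ lies between the blocks of $p$ and $q$ and is congruent to them modulo $h$. These two blocks differ by exactly $h$, so $u$ shares its block with $p$ or with $q$. By (4),

$$
\min(|up|,|uq|)\le\tfrac{\varepsilon}{2}|pq|\cdot w\le\gamma|pq|. \qquad\blacksquare
$$

**Remark (computation).** Each ordering is described by $O(d)$ integers, whereas [4] precomputes a table of size $O(\varepsilon^{-d})$ for each one. To compare two points, find the first level of the sequence at which their cells differ, and compare the two keys there. Finding that level is the quadtree least-common-ancestor query already used in [3, 4]. With floor, exclusive-or, bit shifts and a most-significant-bit operation, a comparison takes $O(d)$ steps.

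## 3. Optimality: proof of Theorem 2

We construct a weighted set of pairs of which any single ordering serves only a small part. We may assume that $\varepsilon$ is below a suitable constant depending on $d$, since otherwise the claimed bound is a constant.

### The pairs

Put $H=\frac1d\max(\varepsilon^{-1},\gamma^{-2})$. Then

$$
\gamma H=\tfrac1d\max(\gamma/\varepsilon,1/\gamma)\ge 1/(d\sqrt\varepsilon).
$$

Define $r_0=\lceil1/\gamma\rceil$ and $r_{j+1}=\lfloor(1+2d\gamma)r_j\rfloor+1$. Since $\gamma r_j\ge1$,

$$
(1+2d\gamma)r_j<r_{j+1}\le(1+3d\gamma)r_j. \tag{5}
$$

Let $R=\{r_j:r_j<H\}$. As $r_j\le(2/\gamma)e^{3d\gamma j}$, we have $|R|=\Omega(\gamma^{-1}\log(1/\varepsilon))$.

Condition (1) is invariant under scaling, so we may work with orderings of the finite set

$$
X=(\varepsilon\mathbb Z^{d-1}\times\mathbb Z)\cap[0,2H)^d.
$$

In this section, the *height* of $x\in X$ is the integer $x_d$.

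A **demand** is a pair $(p,q)\in X^2$ whose *rise* $r=q_d-p_d$ lies in $R$ and which satisfies $q-p\in[0,r]^d$. In particular $|pq|\le dr$. Its *source* is $p$, its *target* is $q$, and its *class* is $k=\lfloor\log_2r\rfloor$. Its *weight* is $1/M_k$, where

$$
M_k=(10d\,2^k)^{d-1}.
$$

At least $2^{-d}|X|$ points of $X$ lie in $[0,H)^d$. Each of them is the source of at least $(r/\varepsilon)^{d-1}$ demands of each rise $r\in R$. The total weight of the demands is therefore

$$
\Omega(|X|\,\varepsilon^{1-d}|R|)=\Omega\big(|X|\,\varepsilon^{1-d}\gamma^{-1}\log(1/\varepsilon)\big).
$$

Fix an ordering of $X$, and let $E$ be the set of demands that it serves. It suffices to prove that **$E$ has weight at most $12|X|$**.

### Three facts about served demands

**(A)** *If $(p,q)\in E$ has class $k$, then $[p,q]$ contains at most $M_k$ points of each height.*

Let $r$ be the rise. A point $u\in[p,q]$ is within $\varepsilon dr$ of $\overline{pq}$. Along the line through $p$ and $q$, no coordinate changes faster than the height. So $u$ is within $\ell_\infty$-distance $2\varepsilon dr$ of the point of this line at height $u_d$. For a given height, this leaves at most $(4dr+1)^{d-1}\le M_k$ points of $X$.

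**(B)** *Suppose $(p,q),(p,q')\in E$ have rises $r\ne r'$ and $q'\prec q$. Then $r'<r/2$ and $r'\le d\gamma r$.*

The gap property, applied to $q'\in[p,q]$, gives $\min(r',|r-r'|)\le d\gamma r$. If $r'\ge r/2$, then (5) gives

$$
r'\ge|r-r'|>2d\gamma\min(r,r')\ge d\gamma r,
$$

a contradiction. So $r'<r/2$, and the minimum above is $r'$.

**(C)** *The demands in $E$ with a given source and a given class all have the same rise. Their total weight is at most $1$.*

The first statement follows from (B). For the second, apply (A) to the demand whose target comes last.

Reversing the order and replacing $X$ by $-X$ exchanges sources and targets. So (C) also holds for a given target and class.

### Case 1: $H=1/(d\gamma^2)$

Here $d\gamma r<1/\gamma\le r'$ for all $r,r'\in R$. By (B), all demands in $E$ with a given source have the same rise. By (C), $E$ has weight at most $|X|$.

### Case 2: $H=1/(d\varepsilon)$

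Here every demand has $\varepsilon|pq|<1$. Heights are integers, so (1) gives a fourth fact.

**(D)** *If $(p,q)\in E$, then $p_d\le u_d\le q_d$ for every $u\in[p,q]$.*

We prune $E$ twice.

- Obtain $E_1$ from $E$ by deleting every demand whose class is the largest that occurs in $E$ with its source, or with its target.
- Obtain $E_2$ from $E_1$ by deleting every demand whose class is the smallest that occurs in $E_1$ with its source, or with its target.

By (C), each step deletes weight at most $2|X|$. It remains to show that $E_2$ has weight at most $8|X|$.

For $x\in X$, let $P(x)$ be the set of points $x'$ of the same height as $x$ such that no lower point lies between $x$ and $x'$ in the ordering. Define $Q(x)$ in the same way, with "higher" in place of "lower". The sets $P(x)$ partition $X$, and so do the sets $Q(x)$. By the symmetry between sources and targets, it suffices to show that

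$$
F=\{(p,q)\in E_2:\ |Q(q)|\le|P(p)|\}
$$

has weight at most $4|X|$.

Fix a part $P$ of the first partition and a class $k$. Put $m_k=\min(|P|,M_k)$.

**Claim 1.** *Each $p\in P$ is the source of at most $m_k$ demands of class $k$ in $F$.*

By (C), there are at most $M_k$ such demands, and their targets have equal heights. Let $q$ be the last of these targets. By (D), they all belong to $Q(q)$, and $|Q(q)|\le|P|$.

**Claim 2.** *At most $m_k$ points of $P$ are sources of demands of class $k$ in $E_2$.*

Let $p$ be the first such source, with demand $(p,q)$, and let $p'$ be any later one. By (A), it suffices to show that $p'\in[p,q]$.

A demand of class $k$ with source $p'$ survived the second pruning. So some $(p',q')\in E_1$ has a smaller class, and thus $q'_d<q_d$. That demand survived the first pruning. So some $(p'',q')\in E$ has a larger class than $(p',q')$, and thus $p''_d<p'_d=p_d$.

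By the definition of $P$ and by (D), no point of $[p,q']=[p,p']\cup[p',q']$ is lower than $p$. Since $p''\prec q'$, it follows that $p''\prec p\prec q$. By (D) again, no point of $[p'',q']$ is as high as $q$. Hence $p\prec p'\prec q'\prec q$, which proves Claim 2.

Since $d\ge2$, we have $M_{k+1}\ge2M_k$. By the two claims, the demands of $F$ with source in $P$ have total weight at most

$$
\sum_k\frac{m_k^2}{M_k}
=\sum_{k:\,M_k\le|P|}M_k+\sum_{k:\,M_k>|P|}\frac{|P|^2}{M_k}
\le 2|P|+2|P|.
$$

Summing over the parts $P$ shows that $F$ has weight at most $4|X|$. This proves Theorem 2. $\blacksquare$
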